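\documentclass[reqno,a4paper,11pt]{article}
\usepackage[textwidth=430pt,textheight=630pt]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\sfG}{\mathsf{G}}
\newcommand{\sfH}{\mathsf{H}}
\newcommand{\sfL}{\mathsf{L}}
\newcommand{\sft}{\mathsf{t}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\frh}{\mathfrak{h}}
\newcommand{\frl}{\mathfrak{l}}
\newcommand{\frm}{\mathfrak{m}}
\newcommand{\caG}{\mathcal{G}}
\newcommand{\caH}{\mathcal{H}}
\newcommand{\scB}{\mathscr{B}}
\newcommand{\bfB}{\mathbf{B}}
\newcommand{\bfC}{\mathbf{C}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\acton}{\triangleright}

\title{\bf A Short Proof of the Integration Theorem\\ for Adjusted 2-Crossed Modules}
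\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Gagliardo, Saemann, and Tellez-Dominguez that the local connections for an adjusted 2-crossed module of Lie groups, with their finite gauge and higher gauge transformations, form a 3-groupoid integrating the BRST Lie 3-algebroid. We first absorb the adjustment into two linear representations and one equivariant map. Each higher potential then combines with a fake curvature into an ordinary covariant field. The consistency of the 3-groupoid follows from the chain rule, the usual Bianchi identity, and a homotopy argument. All computations are given in full.
\end{abstract}

\tableofcontents

\section{Introduction and results}

\paragraph{Motivation.} A connection on a principal 3-bundle is locally a triple $(A,B,C)$ of forms of degrees one, two, and three. Such triples have three layers of symmetries, and before they can be glued, these layers have to fit into a 3-groupoid. The transformations studied in~\cite{MP11,SW14,Wan14} are suited to connections whose fake curvatures vanish. To lift this restriction, one equips the structure group with an adjustment. This notion grew out of~\cite{SSS09,SS20}, and its finite form for crossed modules was found in~\cite{RSW26}; see~\cite{LW25,Wal26} for later developments.

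Gagliardo, Saemann, and Tellez-Dominguez defined adjustments of 2-crossed modules and showed that each of them yields a 3-groupoid of local connections that differentiates to the BRST Lie 3-algebroid~\cite[Theorem~3.7]{GST25}. Their argument works component by component. It produces four obstructions, the first of which has some twenty terms, and reduces them to the adjustment axioms. Whiskering and the interchangor need further calculations. Most of the intermediate steps are omitted there because of their length, and computer algebra is recommended for them.

More recently, the adjusted cocycles were recovered from a higher Atiyah sequence in~\cite{BJF26}, where the adjusted gauge transformations appear in linearized form. In~\cite{SoW26}, finite unadjusted gauge transformations are organized by means of generalized forms. We are not aware of a second proof of the integration theorem.

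\paragraph{Key results.} We reprove the integration theorem, as Theorem~\ref{thm:main}, for an arbitrary adjusted 2-crossed module $\caG=(\sfL\to\sfH\to\sfG)$. Three observations keep the proof short.

First, the adjustment maps $\kappa_1$ and $\kappa_2$ are the off-diagonal blocks of representations of $\sfG$ on $V=\frh\oplus\frg$ and $W=\frl\oplus\frh$, while $\kappa_3$ extends the symmetrized Peiffer lifting to an equivariant map $s:\sfH\times V\to\frl$. With $F$ and $H$ the fake curvatures, the pairs $(B,F)$ and $(C,H)$ are covariant fields in $V$ and $W$. This is the content of Section~\ref{sec:local}. Afterwards, every compatibility with $\sfG$-valued gauge transformations is automatic, and the maps $\kappa_i$ are needed only to compare formulas.

Second, the 2-gauge transformations at a fixed connection form a subgroup of a semidirect product, and their effect on gauge parameters is expressed by an ordinary curvature. This gives the composition law at once, and globularity then has to be checked only on two kinds of generators.

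Third, the most involved identity, which governs right-whiskering, need not be expanded. Globularity forces its defect to be covariantly closed, and on $U\times\mathbb{R}$ this makes the defect vanish.

Some ingredients have precedents. Combining potentials and curvatures into one object is the idea behind inner derivations and inner automorphisms~\cite{SSS09,RS08}, and for string structures, an adjusted version was developed in~\cite{KS20}. The multiplicativity axiom for $\kappa_1$ is treated as a cocycle condition in~\cite{LW25}. Object-dependent groups that map to stabilizers are familiar from the Deligne 2-groupoid, see~\cite{BGNT12}, and our homotopy argument is the one behind the Poincar\'e lemma. The formulas defining the 3-groupoid are those of~\cite{GST25}, up to three misprints listed in Section~\ref{ssec:comments}. From the same paper we take the remark that equations between 3-morphisms can be tested in the delooping of $\caG$. None of its results is used: beyond ordinary gauge theory, we rely only on the classical facts about 2-crossed modules stated in the appendices.

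\section{Local connections in covariant form}\label{sec:local}

Let $\caG=(\sfL\xrightarrow{\sft}\sfH\xrightarrow{\sft}\sfG)$ be a 2-crossed module of Lie groups, see Appendix~\ref{app:2xm}. The letters $X,Y,Z$ stand for elements of the Lie algebras $\frg,\frh,\frl$, respectively. A map and its derivative at the unit in a group argument share a symbol. Bilinear maps are extended to differential forms by wedging the form parts in the order written. For $f$ in $\sfH$ or $\sfL$, we put
\begin{equation}
a(f,X)\coloneqq f^{-1}(X\acton f)~,\qquad\text{so that}\qquad \sft a(h,X)=\Ad_{\sft(h)}^{-1}X-X~.
\end{equation}

\subsection{Adjustments as representations}

\begin{definition}[{\cite[Definition~3.5]{GST25}}]
An \underline{adjustment} of $\caG$ consists of smooth maps $\kappa_1:\sfG\times\frg\to\frh$, $\kappa_2:\sfG\times\frh\to\frl$, and $\kappa_3:\sfH\times\frg\to\frl$, linear in the second argument and zero when the first is $1$, such that
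\begin{subequations}
\begin{align}
\kappa_1(g_1g_2,X)&=g_1\acton\kappa_1(g_2,X)+\kappa_1(g_1,\nu_2(g_2,X))~,\label{K1}\\
\kappa_2(g_1g_2,Y)&=g_1\acton\kappa_2(g_2,Y)+\kappa_2(g_1,\nu_3(g_2,Y))~,\label{K2}\\
\kappa_1(\sft(h),X)&=a(h^{-1},X)-\sft\kappa_3(h^{-1},X)~,\label{K3}\\
\kappa_2(\sft(h),Y)&=\{Y,h\}+\{h,Y\}-\kappa_3(h^{-1},\sft Y)~,\label{K4}\\
\kappa_3(\sft(\ell),X)&=a(\ell,X)~,\label{K5}\\
\kappa_3(h_1h_2,X)&=\kappa_3(h_2,X)+\sft(h_2)^{-1}\acton\kappa_3(h_1,X)+\{h_2^{-1},a(h_1,X)\}~,\label{K6}\\
g\acton\kappa_3(h,X)&=\kappa_3(g\acton h,\nu_2(g,X))\nonumber\\
&\qquad+\{g\acton h^{-1},\kappa_1(g,X)\}+\{\kappa_1(g,X),g\acton h^{-1}\}~,\label{K7}
\end{align}
\end{subequations}
where $\nu_2(g,X)=\Ad_gX-\sft\kappa_1(g,X)$ and $\nu_3(g,Y)=g\acton Y-\kappa_1(g,\sft Y)+\sft\kappa_2(g,Y)$.
\end{definition}

Fix an adjustment, and put $V=\frh\oplus\frg$ and $W=\frl\oplus\frh$. We identify $\frh\subset V$ and $\frl\subset W$ with the first summands. Define
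\begin{equation}\label{eq:VW}
\begin{aligned}
g\acton(Y,X)&=\big(g\acton Y-\kappa_1(g,X),\,\nu_2(g,X)\big)~,&\quad p(Y,X)&=X-\sft Y~,\\
g\acton(Z,Y)&=\big(g\acton Z+\kappa_2(g,Y),\,\nu_3(g,Y)\big)~,& q(Z,Y)&=(Y-\sft Z,\,\sft Y)~.
\end{aligned}
\end{equation}
The maps $W\xrightarrow{q}V\xrightarrow{p}\frg$ satisfy $pq=0$, and both restrict to $-\sft$ on the first summands. Define also $s:\sfH\times V\to\frl$ by
\begin{equation}
s\big(h,(Y,X)\big)=\kappa_3(h,X)-\{h^{-1},Y\}-\{Y,h^{-1}\}~.
\end{equation}

\begin{lemma}\label{lem:rep}
Formulas~\eqref{eq:VW} make $V$ and $W$ representations of $\sfG$, and $p$, $q$, $s$ are equivariant. For $v\in V$ and $w\in W$, we have
\begin{subequations}
\begin{align}
\sft(h)^{-1}\acton v&=v+\sft s(h,v)-a(h,pv)~,\label{S1}\\
\sft(h)^{-1}\acton w&=w-s(h,qw)~,\label{S2}\\
s(\sft(\ell),v)&=a(\ell,pv)~,\label{S3}\\
s(h_1h_2,v)&=s(h_2,v)+\sft(h_2)^{-1}\acton s(h_1,v)+\{h_2^{-1},a(h_1,pv)\}~.\label{S4}
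\end{align}
\end{subequations}
\end{lemma}

\begin{proof}
The definitions of $\nu_2$ and $\nu_3$ give $p(g\acton v)=\Ad_g\,pv$ and $q(g\acton w)=g\acton qw$. An element of $V$ is determined by its first component and its image under $p$, and likewise for $W$ and $q$. The representation property therefore needs checking only in the first component, first for $V$ and then for $W$. There it is~\eqref{K1} and~\eqref{K2}, respectively. Equivariance of $s$ is~\eqref{K7} together with equivariance of the Peiffer lifting.

The two sides of~\eqref{S1} have the same image under $p$. Granting~\eqref{S1}, those of~\eqref{S2} have the same image under $q$. So again only first components matter. For $v$ and $w$ in the second summands, the four identities are then~\eqref{K3}--\eqref{K6}, with $h$ inverted in the first two.

On the first summands, no $\kappa_i$ occurs. Here~\eqref{S1} is the sum of the two identities~\eqref{H1} at $h^{-1}$, while~\eqref{S2} and~\eqref{S3} are the derivatives of~\eqref{P5} in $\ell$ and in $h$. Finally, for $k_i=h_i^{-1}$, relations~\eqref{H2}--\eqref{H4} give
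\begin{align*}
\{k_2k_1,Y\}+\{Y,k_2k_1\}&=\sft(k_2)\acton\big(\{k_1,Y\}+\{Y,k_1\}\big)+\{Y,k_2\}\\
&\qquad+\big\{k_2,\,\Ad_{k_1}Y+\sft\{Y,k_1\}\big\}~.
\end{align*}
By~\eqref{H1}, the last argument is $Y+a(h_1,\sft Y)$, which proves~\eqref{S4}.
\end{proof}

The linearization of $s$ is $s(Y_1,(Y_2,X))=\kappa_3(Y_1,X)+\{Y_1,Y_2\}+\{Y_2,Y_1\}$. Differentiating~\eqref{S1}--\eqref{S3}, we obtain
\begin{equation}\label{eq:slin}
\sft s(Y,v)=pv\acton Y-\sft Y\acton v~,\qquad s(Y,qw)=\sft Y\acton w~,\qquad s(\sft Z,v)=pv\acton Z~.
\end{equation}

\subsection{Connection forms}

Let $U$ be any manifold, and write $\sfG(U)=C^\infty(U,\sfG)$, etc. For $A\in\Omega^1(U,\frg)$, we put
\[
F_A=\rmd A+\tfrac12[A,A]~,\qquad A^g=g^{-1}Ag+g^{-1}\rmd g~,\qquad \nabla=\rmd+A\,\acton~.
\]
The operator $\nabla$ acts on forms with values in a representation and on maps from $U$ to a $\sfG$-manifold. Equivariant maps intertwine fundamental vector fields, so $\nabla$ obeys the same \emph{chain rule} for them as $\rmd$ does. Moreover, any expression built from $\nabla$ and equivariant maps is \emph{covariant}: if we replace $A$ by $A^g$ and act with $g^{-1}$ on all other fields, the result is acted on by $g^{-1}$.

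If a 1-form $\omega$ takes values in a Lie algebra on which $\sfG$ acts by automorphisms, then $A+\omega$ is an ordinary connection for the semidirect product. Its curvature is $F_A+K_A(\omega)$, and its Bianchi identity gives the second equation in
\begin{equation}\label{eq:Bianchi}
K_A(\omega)\coloneqq\nabla\omega+\tfrac12[\omega,\omega]~,\qquad \nabla K_A(\omega)+[\omega,K_A(\omega)]=F_A\acton\omega~.
\end{equation}
For $f$ in $\sfH(U)$ or $\sfL(U)$, let $\theta_f=f^{-1}\nabla f=f^{-1}\rmd f+a(f,A)$. Then $A+\theta_f$ is the ordinary gauge transform of $A$ by $f$, and hence
\begin{equation}\label{eq:MC}
\theta_{f_1f_2}=\theta_{f_2}+\Ad_{f_2}^{-1}\theta_{f_1}~,\qquad K_A(\theta_f)=a(f,F_A)~,\qquad A^{\sft(h)}=A+\sft\theta_h~.
\end{equation}

A \underline{local connection} is a triple $(A,B,C)\in\Omega^1(U,\frg)\times\Omega^2(U,\frh)\times\Omega^3(U,\frl)$. Its adjusted fake curvatures are
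\begin{equation}
F=F_A+\sft B\qquad\text{and}\qquad H=\nabla B+\sft C-\kappa_1(A,F)~.
\end{equation}

\begin{lemma}\label{lem:objects}
Setting $\bfB=(B,F)$ and $\bfC=(C,H)$ identifies local connections with the triples $x=(A,\bfB,\bfC)\in\Omega^1(U,\frg)\times\Omega^2(U,V)\times\Omega^3(U,W)$ satisfying
\begin{equation}\label{eq:constraints}
F_A=p\bfB\qquad\text{and}\qquad\nabla\bfB=q\bfC~.
\end{equation}
\end{lemma}

\begin{proof}
The first equation is the definition of $F$. Given this, $p$ annihilates both sides of the second, because $\nabla F_A=0$. The second equation is thus equivalent to its first component, $\nabla B-\kappa_1(A,F)=H-\sft C$.
\end{proof}

\section{Construction of the BRST Lie 3-groupoid}

We now build the 3-groupoid $\scB(U,\caG)$, whose objects are the local connections, one level at a time. A prime or an index on $\nabla$ indicates the connection used.

\subsection{1-morphisms}

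Let $\Gamma=\sfG(U)\times\Omega^1(U,\frh)\times\Omega^2(U,\frl)$, with product
\begin{equation}\label{eq:Gamma}
\begin{aligned}
&(g_1,\Lambda_1,\Sigma_1)(g_2,\Lambda_2,\Sigma_2)\\
&\qquad=\big(g_1g_2,~\Lambda_2+g_2^{-1}\acton\Lambda_1,~\Sigma_2+g_2^{-1}\acton\Sigma_1+\{\Lambda_2,g_2^{-1}\acton\Lambda_1\}\big)~.
\end{aligned}
\end{equation}
The elements $n=(1,\Lambda,\Sigma)$ form a group $N$, as $\{-,-\}$ is bilinear. Since $\{-,-\}$ is also equivariant, $\Gamma$ is the group $\sfG(U)\ltimes N$, with $(g,\Lambda,\Sigma)=gn$. We set
\[
xg=(A^g,\,g^{-1}\acton\bfB,\,g^{-1}\acton\bfC)\qquad\text{and}\qquad xn=(A',\bfB',\bfC')~,
\]
where
\begin{equation}\label{eq:N}
\begin{aligned}
A'&=A-\sft\Lambda~,\\
\bfB'&=\bfB+\Phi-\sft\Sigma~,\qquad\qquad\Phi\coloneqq K_{A'}(\Lambda)~,\\
\bfC'&=\bfC+\nabla\Sigma-s(\Lambda,\bfB')+\{\Lambda,\Phi\}~.
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:action}
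The rule $x(gn)=(xg)n$ is a right action of $\Gamma$ on local connections.
\end{lemma}

\begin{proof}
By covariance, $\sfG(U)$ acts on the solutions of~\eqref{eq:constraints}, and $(xn)g=(xg)(g^{-1}ng)$. It remains to treat $N$.

We have $F_{A'}=F_A-\sft\Phi=p\bfB'$. Using in turn~\eqref{eq:slin}, \eqref{eq:Bianchi} for $A'$, and~\eqref{L1}, we find
\begin{align*}
\nabla'\bfB'=\nabla\bfB'-\sft\Lambda\acton\bfB'
&=q\bfC-\sft\nabla\Sigma+\sft s(\Lambda,\bfB')+\nabla\Phi-F_{A'}\acton\Lambda\\
&=q\bfC-\sft\nabla\Sigma+\sft s(\Lambda,\bfB')+\sft\Lambda\acton\Phi-[\Lambda,\Phi]=q\bfC'~.
\end{align*}
So $xn$ is a local connection.

Now let $x_1=x_0n_1$ and $x_2=x_1n_2$, and let $x_3=x_0n_3$ with $n_3=n_1n_2$. Writing $P=\{\Lambda_2,\Lambda_1\}$, we have $\Lambda_3=\Lambda_1+\Lambda_2$ and $\Sigma_3=\Sigma_1+\Sigma_2+P$. Clearly $A_3=A_2$. From $\nabla_1=\nabla_2+\sft\Lambda_2\,\acton$ and~\eqref{L1}, we get $\Phi_3=\Phi_1+\Phi_2+\sft P$, and so $\bfB_3=\bfB_2$. Finally,
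\begin{align*}
\bfC_3-\bfC_2&=\sft\Lambda_1\acton\Sigma_2+\nabla_0P-s(\Lambda_1,\Phi_2-\sft\Sigma_2)+\{\Lambda_1,\Phi_2\}+\{\Lambda_2,\Phi_1\}+\{\Lambda_3,\sft P\}\\
&=\nabla_2P+\Lambda_3\acton P-\{\Phi_2,\Lambda_1\}+\{\Lambda_2,\Phi_1\}\\
&=\Big(\Lambda_1\acton P+\tfrac12\{\Lambda_2,[\Lambda_1,\Lambda_1]\}\Big)\\
&\qquad+\Big(\Lambda_2\acton P+\{\Lambda_2,\sft\Lambda_2\acton\Lambda_1\}-\tfrac12\{[\Lambda_2,\Lambda_2],\Lambda_1\}\Big)~.
\end{align*}
The second equality uses $s(Y,\sft Z)=-\sft Y\acton Z$ and $\{Y,\sft Z\}=Y\acton Z-\sft Y\acton Z$, and the third is the Leibniz rule for $\nabla_2P$. The two brackets vanish by~\eqref{L3} and~\eqref{L4}.
\end{proof}

The 1-morphisms of $\scB(U,\caG)$ are the pairs $(x,\gamma):x\to x\gamma$ with $\gamma\in\Gamma$, composed by~\eqref{eq:Gamma}. As $N$ changes only the first components of $\bfB$ and $\bfC$, the target of $(x,g,\Lambda,\Sigma)$ has $\tilde F=\nu_2(g^{-1},F)$ and $\tilde H=\nu_3(g^{-1},H)$. Its potentials are
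\begin{equation}\label{eq:components}
\begin{aligned}
\tilde A&=A^g-\sft\Lambda~,\\
\tilde B&=g^{-1}\acton B-\kappa_1(g^{-1},F)+\tilde\nabla\Lambda+\tfrac12[\Lambda,\Lambda]-\sft\Sigma~,\\
\tilde C&=g^{-1}\acton C+\kappa_2(g^{-1},H)+\tilde\nabla\Sigma+\sft\Lambda\acton\Sigma-\kappa_3(\Lambda,\tilde F)\\
&\qquad-\{\Lambda,\tilde B\}-\{\tilde B,\Lambda\}+\{\Lambda,\tilde\nabla\Lambda+\tfrac12[\Lambda,\Lambda]\}~,
\end{aligned}
\end{equation}
which are the adjusted gauge transformations of~\cite{GST25}.

\subsection{2-morphisms}

Let $\frm=\frh\ltimes\frl$ be the semidirect product for the action of $\frh$ on $\frl$, and define
\begin{equation}
h*(Y,Z)=\big(\Ad_hY,~\sft(h)\acton Z-\{h,Y\}\big)~,\qquad\lambda(Y,Z)=Y+\sft Z~.
\end{equation}
Both maps are $\sfG$-equivariant. By~\eqref{H3}, $*$ is a representation of $\sfH$, and by~\eqref{H1}, $\lambda(h*m)=\sft(h)\acton\lambda(m)$. Expanding $\{Y_1+\sft Z_1,Y_2+\sft Z_2\}$ with~\eqref{L2} shows that for $m_i=(Y_i,Z_i)$,
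\begin{equation}\label{eq:bracket}
[m_1,m_2]=Y_1*m_2+\big(0,\{\lambda(m_1),\lambda(m_2)\}\big)~.
\end{equation}
Both terms on the right are $\sfH$-equivariant, so $*$ preserves the bracket.

Fix a local connection $x$, and let $\caH_x=\sfH(U)\times\Omega^1(U,\frl)$. To $\eta=(h,\Xi)\in\caH_x$, we attach the 1-forms $m_\eta=(\theta_h,\Xi)\in\Omega^1(U,\frm)$ and $\lambda_\eta=\theta_h+\sft\Xi$. By~\eqref{eq:MC}, the pairs $(h,\theta_h)$ form a subgroup of $\sfH(U)\ltimes\Omega^1(U,\frh)$. The pairs $(h,m_\eta)$ form its preimage in $\sfH(U)\ltimes\Omega^1(U,\frm)$. Thus $\caH_x$ is a group, with $m_{\eta_1\eta_2}=m_{\eta_2}+h_2^{-1}*m_{\eta_1}$, that is,
\begin{equation}\label{eq:Hx}
\eta_1\eta_2=\big(h_1h_2,~\Xi_2+\sft(h_2)^{-1}\acton\Xi_1-\{h_2^{-1},\theta_{h_1}\}\big)~.
\end{equation}
Again by~\eqref{eq:MC}, we have
\begin{equation}
K_A(m_\eta)=\big(a(h,F_A),\,\rho_\eta\big)\qquad\text{with}\qquad\rho_\eta=\nabla\Xi+\theta_h\acton\Xi+\tfrac12[\Xi,\Xi]~.
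\end{equation}
We define $\partial_x:\caH_x\to\Gamma$ by
\begin{equation}\label{eq:partial}
\partial_x\eta=(\sft(h),\,\lambda_\eta,\,\sigma_\eta)\qquad\text{with}\qquad\sigma_\eta=\rho_\eta+s(h,\bfB)~.
\end{equation}

\begin{lemma}\label{lem:stab}
The map $\partial_x$ is a homomorphism into the stabilizer of $x$.
\end{lemma}

\begin{proof}
Put $m=h_2^{-1}*m_{\eta_1}$. The chain rule gives $\nabla m=h_2^{-1}*\nabla m_{\eta_1}-\theta_{h_2}*m$, and therefore
\[
K_A(m_{\eta_1\eta_2})=K_A(m_{\eta_2})+h_2^{-1}*K_A(m_{\eta_1})+[m_{\eta_2},m]-\theta_{h_2}*m~.
\]
By~\eqref{eq:bracket}, the $\frl$-component of this equation is
\[
\rho_{\eta_1\eta_2}=\rho_{\eta_2}+\sft(h_2)^{-1}\acton\rho_{\eta_1}-\{h_2^{-1},a(h_1,F_A)\}+\{\lambda_{\eta_2},\sft(h_2)^{-1}\acton\lambda_{\eta_1}\}~.
\]
Adding~\eqref{S4} for $v=\bfB$ cancels the third term and leaves the product rule for the last entry of~\eqref{eq:Gamma}. Since also $\lambda_{\eta_1\eta_2}=\lambda_{\eta_2}+\sft(h_2)^{-1}\acton\lambda_{\eta_1}$, the map $\partial_x$ is a homomorphism.

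Because $(h,\Xi)=(h,0)(1,\Xi)$, it suffices to show that the images of these two factors fix $x$. For $\eta=(1,\Xi)$, we have $\Phi=\sft\rho_\eta$ in~\eqref{eq:N}, so $A$ and $\bfB$ are fixed. By~\eqref{eq:slin} and~\eqref{L2}, $\bfC$ changes by $\nabla\rho_\eta-F_A\acton\Xi+[\Xi,\rho_\eta]$, which is zero by~\eqref{eq:Bianchi}.

For $\eta=(h,0)$, write $\theta=\theta_h$ and $\sigma=s(h,\bfB)$. By~\eqref{eq:MC}, $\sft(h)$ sends $A$ to $A+\sft\theta$, and $(1,\theta,\sigma)$ sends this back to $A$, with $\Phi=a(h,F_A)$. Then $\bfB$ is fixed by~\eqref{S1}, and $\bfC$ is sent to
\[
\sft(h)^{-1}\acton\bfC+\nabla\sigma+\sft\theta\acton\sigma-s(\theta,\bfB)+\{\theta,a(h,F_A)\}~.
\]
The derivative of $s$ in its first argument is found by differentiating~\eqref{S4} at $h_2=1$. The chain rule thus gives
\[
\nabla\sigma=s(h,\nabla\bfB)+s(\theta,\bfB)-\sft\theta\acton\sigma-\{\theta,a(h,F_A)\}~.
\]
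Hence $\bfC$ is sent to $\sft(h)^{-1}\acton\bfC+s(h,q\bfC)$, which is $\bfC$ by~\eqref{S2}.
\end{proof}

The 2-morphisms are the triples $(x,\gamma,\eta):(x,\gamma)\Rightarrow(x,(\partial_x\eta)\gamma)$ with $\eta\in\caH_x$. The vertical composite of $\eta_1$ followed by $\eta_2$ is $\eta_2\eta_1$. Explicitly, the target has the parameters
\begin{equation}\label{eq:2target}
\tilde g=\sft(h)g~,\qquad\tilde\Lambda=\Lambda+g^{-1}\acton\lambda_\eta~,\qquad\tilde\Sigma=\Sigma+g^{-1}\acton\sigma_\eta+\{\Lambda,g^{-1}\acton\lambda_\eta\}~.
\end{equation}

\subsection{3-morphisms}

Define $j_x:\sfL(U)\to\caH_x$ by $j_x(\ell)=(\sft(\ell),-\theta_\ell)$. Since $\theta_{\sft(\ell)}=\sft\theta_\ell$, equations~\eqref{eq:Hx} and~\eqref{H2} give
\begin{equation}\label{eq:3target}
j_x(\ell)\,(h,\Xi)=\big(\sft(\ell)h,~\Xi-h^{-1}\acton\theta_\ell\big)~.
\end{equation}

\begin{lemma}\label{lem:j}
The map $j_x$ is a homomorphism into the kernel of $\partial_x$.
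\end{lemma}

\begin{proof}
Multiplicativity follows from~\eqref{eq:3target} and~\eqref{eq:MC}, as $\sft(\ell)$ acts on $\frl$ by $\Ad_\ell$. For $\eta=j_x(\ell)$, we have $\lambda_\eta=0$ and $\rho_\eta=-K_A(\theta_\ell)=-a(\ell,F_A)$. Hence $\sigma_\eta=0$ by~\eqref{S3}.
\end{proof}

The 3-morphisms are the tuples $(x,\gamma,\eta,\ell):(x,\gamma,\eta)\Rrightarrow(x,\gamma,j_x(\ell)\eta)$ with $\ell\in\sfL(U)$. They are composed along 2-morphisms by the product $\ell_2\ell_1$, and along 1-morphisms by
\begin{equation}\label{eq:bullet}
(\eta_2,\ell_2)\bullet(\eta_1,\ell_1)=\big(\eta_2\eta_1,~\ell_2(h_2\acton\ell_1)\big)~.
\end{equation}

\subsection{Whiskering and the interchangor}

For $\gamma=(g,\Lambda,\Sigma)$, define a map $\caH_{x\gamma}\to\caH_x$ by
\begin{equation}\label{eq:transport}
\gamma\acton(h,\Xi)=\big(g\acton h,~g\acton(\Xi+s(h,\Lambda))\big)~.
\end{equation}
As $s$ is equivariant and linear in its second argument, we have $1\acton\eta=\eta$ and $\gamma_1\acton(\gamma_2\acton\eta)=(\gamma_1\gamma_2)\acton\eta$.

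\begin{lemma}\label{lem:whisker}
The map~\eqref{eq:transport} is a homomorphism, and
\[
\gamma\acton j_{x\gamma}(\ell)=j_x(g\acton\ell)~,\qquad\gamma\,\partial_{x\gamma}(\eta)=\partial_x(\gamma\acton\eta)\,\gamma~.
\]
\end{lemma}

\begin{proof}
The claims are stable under products in $\Gamma$, and they hold for $\gamma\in\sfG(U)$ by covariance. So let $\gamma=n=(1,\Lambda,\Sigma)$, and mark quantities belonging to $x'=xn$ by a prime. Since $A'=A+p\Lambda$, we have $\theta'_f=\theta_f+a(f,p\Lambda)$. In view of~\eqref{eq:Hx}, multiplicativity is then~\eqref{S4} for $v=\Lambda$, and the formula for $j$ is~\eqref{S3}.

For the last claim, let $\eta'=(h,\Xi')\in\caH_{x'}$ and $\eta=n\acton\eta'=(h,\Xi)$. With $k=\sft(h)^{-1}$,
\begin{align*}
n\,(\partial_{x'}\eta')&=\big(\sft(h),~\lambda'+k\acton\Lambda,~\sigma'+k\acton\Sigma+\{\lambda',k\acton\Lambda\}\big)~,\\
(\partial_x\eta)\,n&=\big(\sft(h),~\lambda+\Lambda,~\sigma+\Sigma+\{\Lambda,\lambda\}\big)~.
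\end{align*}
The second entries agree, because $\lambda-\lambda'=\sft s(h,\Lambda)-a(h,p\Lambda)=k\acton\Lambda-\Lambda$ by~\eqref{S1}. Thus $n\,(\partial_{x'}\eta')=(\partial_x\eta)\,n\,(1,0,D)$, where $D$ is the difference of the third entries. This 2-form has two properties.
\begin{enumerate}
\item[(i)] It satisfies $\nabla'D=0$. Indeed, both displayed elements send $x$ to $x'$ by Lemma~\ref{lem:stab}. So $(1,0,D)$ fixes $x'$, and the claim is the last line of~\eqref{eq:N}.
\item[(ii)] Expressed through $x,h,\Xi',\Lambda,\Sigma$, it contains no derivative of $\Lambda$ or $\Sigma$. Indeed, such derivatives enter only through the term $s(h,\bfB')$ of $\sigma'$ and the term $\nabla\Xi=\nabla(\Xi'+s(h,\Lambda))$ of $\sigma$. Each contributes $s(h,\rmd\Lambda)$, and these cancel in $\sigma'-\sigma$.
\end{enumerate}
All of this holds on any manifold. Apply it on $U\times\mathbb{R}$, with coordinate $\tau$ on $\mathbb{R}$, to the pullbacks of $x,h,\Xi'$ and to the element $(1,\tau\Lambda,\tau\Sigma)$. By (ii), the resulting $D$ has no $\rmd\tau$-component, and neither has $A'=A-\tau\,\sft\Lambda$. The $\rmd\tau$-component of (i) therefore says that $D$ is independent of $\tau$. It vanishes at $\tau=0$, and hence at $\tau=1$.
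\end{proof}

\begin{lemma}\label{lem:Peiffer}
For $\eta,\eta_1,\eta_2\in\caH_x$ and $\ell\in\sfL(U)$, we have
\[
\eta_1\eta_2\eta_1^{-1}=j_x(\{h_1,h_2\})\,\big((\partial_x\eta_1)\acton\eta_2\big)\qquad\text{and}\qquad\eta\,j_x(\ell)\,\eta^{-1}=j_x(h\acton\ell)~.
\]
\end{lemma}

\begin{proof}
In the first identity, the $\sfH$-components agree by~\eqref{P1}. Put $\ell=\{h_1,h_2\}$, $g=\sft(h_1)$, $h'=g\acton h_2$, $\theta_i=\theta_{h_i}$, and $\vartheta=\theta_2+\Ad_{h_2}^{-1}\theta_1-\theta_1$. For $u_1,u_2\in\sfH$, axioms~\eqref{P3} and~\eqref{P4} give
\[
\{h_1u_1,h_2u_2\}=\ell\,\big(h'\acton\{h_1,h_2^{-1}u_1h_2u_2u_1^{-1}\}\big)\big(g\acton\{u_1,h_2u_2\}\big)~.
\]
Differentiate at $u_1=u_2=1$, and note that $\{Y,h_2\}=-h_2\acton\{Y,h_2^{-1}\}$ by~\eqref{H4}. The chain rule yields
\[
h'^{-1}\acton\theta_\ell=\{h_1,\vartheta\}-g\acton\{\theta_1,h_2^{-1}\}~.
\]
By~\eqref{eq:3target}, \eqref{eq:transport}, and~\eqref{S2}, the $\frl$-component of the right-hand side is therefore
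\begin{align*}
&g\acton\big(\Xi_2+s(h_2,\theta_1+\sft\Xi_1)+\{\theta_1,h_2^{-1}\}\big)-\{h_1,\vartheta\}\\
&\qquad=g\acton\big(\Xi_2+\sft(h_2)^{-1}\acton\Xi_1-\{h_2^{-1},\theta_1\}-\Xi_1\big)-\{h_1,\vartheta\}~.
\end{align*}
This is the $\frl$-component of $h_1*(m_{\eta_2}+h_2^{-1}*m_{\eta_1}-m_{\eta_1})=m_{\eta_1\eta_2\eta_1^{-1}}$, as required.

For the second identity, let $\ell$ be arbitrary and apply the first to $\eta_1=j_x(\ell)^{-1}$ and $\eta_2=\eta$. By Lemma~\ref{lem:j}, we get $\eta\,j_x(\ell)\,\eta^{-1}=j_x(\ell\{\sft(\ell)^{-1},h\})=j_x(h\acton\ell)$.
\end{proof}

Left- and right-whiskering are defined by
\begin{equation}\label{eq:whiskers}
\begin{aligned}
L_{\gamma_2}(x,\gamma_1,\eta,\ell)&=(x,\gamma_1\gamma_2,\eta,\ell)~,\\
R_{\gamma_1}(x\gamma_1,\gamma_2,\eta,\ell)&=(x,\gamma_1\gamma_2,\gamma_1\acton\eta,g_1\acton\ell)~,
\end{aligned}
\end{equation}
and on lower morphisms by dropping the last entries. The interchangor of the 2-morphisms $(x,\gamma_1,\eta_1)$ and $(x\gamma_1,\gamma_2,\eta_2)$ is the 3-morphism
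\begin{equation}\label{eq:interchangor}
\big(x,~\gamma_1\gamma_2,~(\tilde\gamma_1\acton\eta_2)\eta_1,~\{h_1,g_1\acton h_2\}\big)\qquad\text{with}\qquad\tilde\gamma_1=(\partial_x\eta_1)\gamma_1~.
\end{equation}

\subsection{The integration theorem}

The BRST Lie 3-algebroid $\mathfrak{A}(U,\caG)$ is specified in~\cite[Section~3.1]{GST25} by the following infinitesimal actions. Parameters $(\alpha,\Lambda,\Sigma)$, with $\alpha\in\Omega^0(U,\frg)$, act on connections by
\begin{subequations}\label{eq:algebroid}
\begin{equation}\label{A1}
\begin{aligned}
\delta A&=\nabla\alpha-\sft\Lambda~,\qquad\delta B=\nabla\Lambda-\alpha\acton B-\sft\Sigma+\kappa_1(\alpha,F)~,\\
\delta C&=\nabla\Sigma-\alpha\acton C-\{B,\Lambda\}-\{\Lambda,B\}-\kappa_2(\alpha,H)-\kappa_3(\Lambda,F)~.
\end{aligned}
\end{equation}
Parameters $(\beta,\Xi)$, with $\beta\in\Omega^0(U,\frh)$, act on these by
\begin{equation}\label{A2}
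\delta\alpha=\sft\beta~,\quad\delta\Lambda=\nabla\beta+\sft\Xi~,\quad\delta\Sigma=\nabla\Xi+\{B,\beta\}+\{\beta,B\}+\kappa_3(\beta,F)~,
\end{equation}
and parameters $\zeta\in\Omega^0(U,\frl)$ act on the latter by
\begin{equation}\label{A3}
\delta\beta=\sft\zeta~,\qquad\delta\Xi=-\nabla\zeta~.
\end{equation}
\end{subequations}
We use the terms of the theorem in the same sense as~\cite{GST25}: a 3-groupoid is a Gray 3-groupoid, see Appendix~\ref{app:Gray}, and differentiation means linearizing the three actions. As there, no manifold structure is put on the spaces of forms. All our structure maps take smooth families to smooth families.

\begin{theorem}[{\cite[Theorem~3.7]{GST25}}]\label{thm:main}
For every adjusted 2-crossed module of Lie groups $\caG$ and every manifold $U$, the above data make $\scB(U,\caG)$ a 3-groupoid, which differentiates to $\mathfrak{A}(U,\caG)$.
\end{theorem}

\begin{proof}
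We first check sources and targets. Objects and 1-morphisms form a groupoid by Lemma~\ref{lem:action}. By Lemma~\ref{lem:stab}, a 2-morphism joins parallel 1-morphisms, and vertical composites have the correct target. Lemma~\ref{lem:j} says the same for 3-morphisms and their composition along 2-morphisms. The target of~\eqref{eq:bullet} is $j_x(\ell_2)\eta_2\,j_x(\ell_1)\eta_1$ by the second identity of Lemma~\ref{lem:Peiffer}. Left-whiskering clearly preserves sources and targets, and right-whiskering does so by Lemma~\ref{lem:whisker}. The source of~\eqref{eq:interchangor} is $R_{\tilde\gamma_1}(\eta_2)\circ L_{\gamma_2}(\eta_1)$. By the first identity of Lemma~\ref{lem:Peiffer}, its target is $\eta_1(\gamma_1\acton\eta_2)$, which is $L_{\tilde\gamma_2}(\eta_1)\circ R_{\gamma_1}(\eta_2)$ with $\tilde\gamma_2$ the target of $\eta_2$.

The axioms equating 1-morphisms or 2-morphisms hold because $\Gamma$ and the $\caH_x$ are groups and~\eqref{eq:transport} is an action by homomorphisms. Every other axiom then equates two 3-morphisms with the same source, so only their entries $\ell$ have to be compared. Forgetting $x$, $\Lambda$, $\Sigma$, $\Xi$ and evaluating at a point of $U$ turns each of our operations into the corresponding operation of the Gray 3-groupoid $\mathsf{B}\caG$ of Appendix~\ref{app:Gray}. Hence these entries agree. All morphisms are invertible, with inverses given by $\gamma^{-1}$, $\eta^{-1}$, and $\ell^{-1}$.

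It remains to linearize. At $\gamma=1$, the action of $\Gamma$ gives $\delta A=\nabla\alpha-\sft\Lambda$ and
\[
\delta\bfB=-\alpha\acton\bfB+\nabla\Lambda-\sft\Sigma~,\qquad\delta\bfC=-\alpha\acton\bfC+\nabla\Sigma-s(\Lambda,\bfB)~,
\]
whose first components are~\eqref{A1}. The derivatives of $\partial_x$ and $j_x$ at the unit are
\[
(\beta,\Xi)\mapsto\big(\sft\beta,~\nabla\beta+\sft\Xi,~\nabla\Xi+s(\beta,\bfB)\big)\qquad\text{and}\qquad\zeta\mapsto(\sft\zeta,-\nabla\zeta)~,
\]
which are~\eqref{A2} and~\eqref{A3}. Finally, the six relations imposed on the linearized $\kappa_i$ in~\cite[Section~3.1]{GST25} hold. They are the three identities~\eqref{eq:slin}, the $\frg$-module property of $V$ and of $W$, and the $\frg$-equivariance of $s:\frh\times V\to\frl$, each evaluated on the second summand and read in the first component.
\end{proof}

\subsection{Comments on the formulas}\label{ssec:comments}

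In~\cite{GST25}, the 3-groupoid is first written with auxiliary maps, which are later fixed to be $\kappa_4=0$, $R_1(g,Y,X)=\kappa_3(Y,\nu_2(g^{-1},X))$, and $R_2(g,h,X)=g^{-1}\acton\kappa_3(h,X)$. With these values, its formulas coincide with ours except for three misprints.
\begin{enumerate}
\item[(a)] The formula for $\tilde\Sigma$ in Section~3.3 of that paper has $\{\sft\Xi,\Lambda\}$ where our $\sigma_\eta$ has $\theta_h\acton\Xi=\{\sft\Xi,h^{-1}\nabla h\}$. Already for $g=h=1$, the printed term would shift $\tilde B$ by $-[\sft\Xi,\Lambda]$ and so violate globularity.
\item[(b)] Right-whiskering in Section~3.5 contains $-\{\Lambda_1,h_2\}-\{h_2,\Lambda_1\}$, in which $h_2$ should be $h_2^{-1}$, as in~\eqref{eq:transport}. This is needed for the second entries in the proof of Lemma~\ref{lem:whisker} to agree.
\item[(c)] Section~3.1 lacks the relative sign in~\eqref{A3}. The sign is present in Section~2.3 and in the finite formula of Section~3.4, and it is needed for $\nabla\beta+\sft\Xi$ to be invariant.
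\end{enumerate}
The necessity of the adjustment axioms and the explicit differential cocycles are separate results of~\cite{GST25}, which we neither use nor reprove.

\appendix

\section{2-crossed modules}\label{app:2xm}

A \underline{2-crossed module of Lie groups}~\cite{Con84} is a complex of Lie groups $\sfL\xrightarrow{\sft}\sfH\xrightarrow{\sft}\sfG$ with smooth actions $\acton$ of $\sfG$ by automorphisms (by conjugation on $\sfG$) and a smooth Peiffer lifting $\{-,-\}:\sfH\times\sfH\to\sfL$. The maps $\sft$ and $\{-,-\}$ are equivariant, and with $h\acton\ell\coloneqq\ell\{\sft(\ell)^{-1},h\}$,
\begin{subequations}
\begin{align}
\sft\{h_1,h_2\}&=h_1h_2h_1^{-1}(\sft(h_1)\acton h_2^{-1})~,\label{P1}\\
\{\sft(\ell_1),\sft(\ell_2)\}&=\ell_1\ell_2\ell_1^{-1}\ell_2^{-1}~,\label{P2}\\
\{h_1h_2,h_3\}&=\{h_1,h_2h_3h_2^{-1}\}\,(\sft(h_1)\acton\{h_2,h_3\})~,\label{P3}\\
\{h_1,h_2h_3\}&=\{h_1,h_2\}\,\big((\sft(h_1)\acton h_2)\acton\{h_1,h_3\}\big)~,\label{P4}\\
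\{\sft(\ell),h\}\{h,\sft(\ell)\}&=\ell\,(\sft(h)\acton\ell^{-1})~.\label{P5}
\end{align}
\end{subequations}
It is classical that $\{1,h\}=\{h,1\}=1$ and that $h\acton\ell$ is an action by automorphisms making $\sfL\to\sfH$ a crossed module~\cite{Con84,MP11}. In general, $h\acton\ell$ differs from $\sft(h)\acton\ell$.

Differentiating the axioms in one argument gives
\begin{subequations}
\begin{align}
\sft\{h,Y\}&=\Ad_hY-\sft(h)\acton Y~,\qquad\sft\{Y,h\}=Y-\Ad_hY+a(h^{-1},\sft Y)~,\label{H1}\\
\{h,\sft Z\}&=h\acton Z-\sft(h)\acton Z~,\label{H2}\\
\{h_1h_2,Y\}&=\{h_1,\Ad_{h_2}Y\}+\sft(h_1)\acton\{h_2,Y\}\nonumber\\
&=\{h_1,\sft(h_2)\acton Y\}+h_1\acton\{h_2,Y\}~,\label{H3}\\
\{Y,h_1h_2\}&=\{Y,h_1\}+h_1\acton\{Y,h_2\}~,\label{H4}
\end{align}
\end{subequations}
where the second form of~\eqref{H3} follows from the first by~\eqref{H1} and~\eqref{H2}. Differentiating in all arguments gives the identities of a 2-crossed module of Lie algebras, cf.~\cite{MP11}:
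\begin{subequations}
\begin{gather}
\sft\{Y_1,Y_2\}=[Y_1,Y_2]-\sft Y_1\acton Y_2~,\label{L1}\\
\{\sft Z,Y\}=-Y\acton Z~,\quad\{Y,\sft Z\}=Y\acton Z-\sft Y\acton Z~,\quad\{\sft Z_1,\sft Z_2\}=[Z_1,Z_2]~,\label{L2}\\
\{Y_1,[Y_2,Y_3]\}=Y_2\acton\{Y_1,Y_3\}-Y_3\acton\{Y_1,Y_2\}~,\label{L3}\\
\{[Y_1,Y_2],Y_3\}=Y_1\acton\{Y_2,Y_3\}+\{Y_1,\sft Y_2\acton Y_3\}-(Y_1\leftrightarrow Y_2)~.\label{L4}
\end{gather}
\end{subequations}

\section{Gray 3-groupoids}\label{app:Gray}

A \underline{Gray tricategory} has a set of objects, a strict 2-category of 1-, 2-, and 3-morphisms for each pair of objects, and identity 1-morphisms. Each 1-morphism $\gamma$ defines strict 2-functors $L_\gamma$ and $R_\gamma$ of post- and precomposition, called whiskerings. They are identities when $\gamma$ is, and they satisfy $R_{\gamma_1}(\gamma_2)=L_{\gamma_2}(\gamma_1)\eqqcolon\gamma_1\gamma_2$ and
\[
R_{\gamma_1}R_{\gamma_2}=R_{\gamma_1\gamma_2}~,\qquad L_{\gamma_3}L_{\gamma_2}=L_{\gamma_2\gamma_3}~,\qquad R_{\gamma_1}L_{\gamma_3}=L_{\gamma_3}R_{\gamma_1}~.
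\]
For 2-morphisms $\eta_i:\gamma_i\Rightarrow\tilde\gamma_i$ with $\gamma_1,\gamma_2$ composable, there is an invertible 3-morphism
\[
R_{\tilde\gamma_1}(\eta_2)\circ L_{\gamma_2}(\eta_1)\Rrightarrow L_{\tilde\gamma_2}(\eta_1)\circ R_{\gamma_1}(\eta_2)~,
\]
the interchangor. It must be natural in $\eta_1$ and $\eta_2$ and compatible with identities, vertical composition, and whiskering. Each of these conditions is an equation between parallel 3-morphisms. A \underline{Gray 3-groupoid} is a Gray tricategory whose morphisms are all invertible.

We use the following standard result~\cite{KP02,MP11}. Every 2-crossed module of groups $\caG$ defines a Gray 3-groupoid $\mathsf{B}\caG$ with one object, 1-morphisms $g\in\sfG$, 2-morphisms $(g,h):g\Rightarrow\sft(h)g$, and 3-morphisms $(g,h,\ell):(g,h)\Rrightarrow(g,\sft(\ell)h)$. Its 2-morphisms compose by $h_2h_1$. Its 3-morphisms compose by $\ell_2\ell_1$ along 2-morphisms and by $\ell_2(h_2\acton\ell_1)$ along 1-morphisms. The whiskerings are
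\[
L_{g_2}(g_1,h,\ell)=(g_1g_2,h,\ell)\qquad\text{and}\qquad R_{g_1}(g_2,h,\ell)=(g_1g_2,g_1\acton h,g_1\acton\ell)~,
\]
and the interchangor of $(g_1,h_1)$ and $(g_2,h_2)$ is given by $\ell=\{h_1,g_1\acton h_2\}$.

\end{document}
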